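\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ess}{\mathrm{Ess}}

\title{Accumulation of generalized frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp constant for the embedding of $W^{1,2}_0(\Omega)$ into $L^q(\Omega)$ is the bottom of a nonlinear spectrum. For $1<q<2$, Brasco and Franzina asked whether on a good set this spectrum is discrete and is exhausted by the Lusternik-Schnirelmann sequence. We prove that both properties fail on the ball, for every $1<q<2$ and in every dimension $N\ge 2$. In fact, the spectrum of the ball has accumulation points of every finite order. We also show that non-variational eigenvalues exist on every open set which is close enough to a ball, with no symmetry assumption.
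\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Throughout the paper, $\Omega\subset\mathbb{R}^N$ is a bounded open set and $1<q<2$. The space $W^{1,2}_0(\Omega)$ is equipped with the scalar product $\int_\Omega\langle\nabla u,\nabla v\rangle\,dx$. A number $\lambda$ is a {\it $q-$eigenvalue} of $\Omega$ if the equation
\[
-\Delta u=\lambda\,\|u\|_{L^q(\Omega)}^{2-q}\,|u|^{q-2}\,u,\qquad\mbox{ in }\Omega,
\]
has a weak solution $u\in W^{1,2}_0(\Omega)\setminus\{0\}$. These numbers form the {\it $q-$spectrum} $\Spec(\Omega;q)$. Its least element is the {\it generalized principal frequency}
\[
\lambda_1(\Omega;q)=\min\left\{\int_\Omega|\nabla u|^2\,dx\, :\, u\in W^{1,2}_0(\Omega),\ \|u\|_{L^q(\Omega)}=1\right\}.
\]
Further elements are given by the {\it Lusternik-Schnirelmann} (or {\it variational}) {\it eigenvalues}
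\[
\lambda_j^{LS}(\Omega;q)=\inf_{K}\,\max_{u\in K}\int_\Omega|\nabla u|^2\,dx,\qquad j\ge 1.
\]
Here $K$ ranges over the compact symmetric subsets of $\{u\in W^{1,2}_0(\Omega):\|u\|_{L^q(\Omega)}=1\}$ with Krasnosel'ski\u{\i} genus at least $j$. This sequence diverges to $+\infty$, see \cite{BF2,FL}. We write $\Spec_{LS}(\Omega;q)$ for the set of its values.
\par
The bottom of the spectrum behaves much as in the linear case $q=2$, because the Dirichlet integral is convex with respect to the variable $|u|^q$. Brasco \cite{Br} used this {\it hidden convexity} to obtain a dual formulation of $\lambda_1(\Omega;q)$ and to derive geometric lower bounds; see \cite{PP} for recent sharp bounds. Positive eigenfunctions on planar convex sets are now understood for $q>2$ as well, see \cite{BCDT,CLPZZ}.
\par
Far less is known about the structure of the whole spectrum. The main facts are the following:
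\begin{itemize}
\item on an {\it interval} the spectrum is explicit, discrete and equal to $\Spec_{LS}$, see \cite{Ot,FL};
\vskip.2cm
\item on {\it disconnected} sets it may have accumulation points and non-variational elements. With infinitely many components, even $\lambda_1(\Omega;q)$ may fail to be isolated, see \cite{BF1};
\vskip.2cm
\item on smooth bounded sets $\lambda_1(\Omega;q)$ is {\it isolated}, see \cite{BDF}.
\end{itemize}
The accumulation points in \cite{BF1} come from eigenfunctions which vanish on a whole component. On a connected set, unique continuation prevents an eigenfunction from vanishing on an open subset, see \cite{SW}. It is thus reasonable to expect that the linear picture is restored on smooth connected sets. In their list of open problems \cite{BF2}, Brasco and Franzina ask precisely this:
\begin{equation}
\label{question}
\mbox{\it on a ``good'' open set, is $\Spec(\Omega;q)$ discrete and equal to $\Spec_{LS}(\Omega;q)$?}
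\end{equation}
We will show that both parts of the question have a negative answer, already for the ball.

\subsection{Towards non-discreteness}
We first describe the mechanism informally. After a normalization, the $q-$eigenfunctions are the nontrivial critical points of
\begin{equation}
\label{J}
J(u)=\int_\Omega|\nabla u|^2\,dx-\frac{2}{q}\,\int_\Omega|u|^q\,dx.
\end{equation}
Up to a factor $2$, the second variation at $u$ is formally
\[
\psi\mapsto\int_\Omega|\nabla\psi|^2\,dx-(q-1)\,\int_\Omega|u|^{q-2}\,\psi^2\,dx.
\]
The function $u=0$ is fixed by the symmetry $u\mapsto-u$ and has infinitely many unstable directions. By Clark's theorem \cite{Cl}, this forces critical values to accumulate at $J(0)=0$, a level which corresponds to $\lambda=+\infty$.
\par
The same can happen at a nontrivial solution. We fix once and for all the exponent
\[
\alpha=\frac{2}{2-q}>2,\qquad\mbox{ so that }\qquad\alpha\,(q-1)=\alpha-2.
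\]
Suppose that a solution $u$ is odd with respect to more than $\alpha$ equally spaced hyperplanes, all containing a common axis of codimension $2$. Then $|u|\le C\,r^\alpha$, where $r$ is the distance from the axis, and so $|u|^{q-2}\ge c/r^2$. There is no Hardy inequality in codimension $2$, thus $u$ has infinitely many unstable directions. Moreover, $u$ is fixed by an odd reflection. This suggests that critical values accumulate at $J(u)<0$, that is at a {\it finite} value of $\lambda$.

\subsection{Main results}
Let $N\ge 2$. We use cylindrical coordinates
\[
x=(r\cos\theta,r\sin\theta,y),\qquad r\ge 0,\ y\in\mathbb{R}^{N-2},
\]
and we call {\it axis} the set $\{r=0\}$. For $N=2$ this is the origin. Given an integer $k\ge 1$, we say that $\Omega$ is {\it $k-$symmetric} if it is invariant under the $k$ reflections
\begin{equation}
\label{reflections}
\theta\mapsto\frac{2\,j\,\pi}{k}-\theta,\qquad j=0,\dots,k-1.
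\end{equation}
For such a set, we define
\[
\Omega_k=\left\{x\in\Omega\, :\, r>0,\ 0<\theta<\frac{\pi}{k}\right\}\qquad\mbox{ and }\qquad\Lambda_k(\Omega;q)=(2\,k)^\frac{q-2}{q}\,\lambda_1(\Omega_k;q).
\]
Thus $\Lambda_k(\Omega;q)$ is an explicit multiple of the generalized principal frequency of a sector of $\Omega$.

\begin{teo}[Non-discreteness]
\label{teo:dihedral}
Let $N\ge2$, $1<q<2$ and let $k>2/(2-q)$ be an integer. Let $\Omega\subset\mathbb{R}^N$ be a $k-$symmetric bounded open set which meets the axis. Then there is a strictly increasing sequence of $q-$eigenvalues of $\Omega$ converging to $\Lambda_k(\Omega;q)$.
\par
In particular, $\Spec(\Omega;q)$ is not discrete and $\Spec(\Omega;q)\setminus\Spec_{LS}(\Omega;q)$ is infinite.
\end{teo}

A ball centered at the origin is $k-$symmetric for every $k$, so the theorem applies to it for all $1<q<2$. In this case much more is true. For $S\subset\mathbb{R}$ we denote by $S'$ the set of its accumulation points, and we set $S^{(0)}=S$ and $S^{(m+1)}=(S^{(m)})'$.

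\begin{teo}[Accumulation of every order]
\label{teo:ball}
Let $N\ge 2$ and $1<q<2$. Let $\Omega\subset\mathbb{R}^N$ be a ball centered at the origin or, more generally, a bounded open set which meets the axis and is invariant under all rotations in $\theta$. Then
\[
\Lambda_{2^m k}(\Omega;q)\in\Spec(\Omega;q)^{(m+1)},\qquad\mbox{ for all integers } m\ge 0\mbox{ and }k>\frac{2}{2-q}.
\]
\end{teo}

One could still hope that the identity $\Spec=\Spec_{LS}$ fails only on exceptional, symmetric sets. The last result rules this out. We write $B_R$ for the ball of radius $R$ centered at the origin.

\begin{teo}[Sets without symmetry]
\label{teo:near}
Let $N\ge 2$ and $1<q<2$. There exists $\Lambda=\Lambda(N,q)$ with the following property. For every $m\ge 1$ there is $\varepsilon>0$ such that each open set $\Omega$ with
\[
B_1\subset\Omega\subset B_{1+\varepsilon},
\]
has at least $m$ distinct $q-$eigenvalues in $(0,\Lambda)$ which do not belong to $\Spec_{LS}(\Omega;q)$.
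\end{teo}

\begin{oss}[Related ideas]
Corlette and Wald \cite{CW} combined a reflection symmetry with a critical point of infinite index, in order to produce infinite families of harmonic maps between spheres. Together with Clark's theorem, this is the model for Theorem \ref{teo:dihedral}. Homogeneous solutions of degree $\alpha$, and the role of $\alpha$ as the maximal order of vanishing, were studied by Soave and Terracini \cite{ST}. For the unstable obstacle problem, which is close to the case $q=1$, singular solutions were built by symmetry in \cite{AW} and their instability was studied in \cite{MW}.
\par
Question \eqref{question} has a well-known analogue for the $p-$Laplacian, for which non-variational eigenvalues were found in \cite{BR,Bo}. Our argument relies on the sub-homogeneity of the equation and says nothing about that case.
\end{oss}

\begin{oss}[What is not proved]
The accumulation points found here depend on symmetry. We do not know whether the spectrum of a {\it generic} smooth connected set is discrete, nor whether the spectrum of the ball is countable.
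\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:2} introduces the critical values of $J$ which are detected by homology. Section \ref{sec:3} shows that an unstable symmetry forces these values to accumulate. The instability is established in Section \ref{sec:4}, which is where the hidden convexity enters. The three theorems are proved in Section \ref{sec:5}, and Section \ref{sec:6} contains some applications.

\section{Preliminaries}
\label{sec:2}

Let $X$ be a closed subspace of $W^{1,2}_0(\Omega)$. The restriction to $X$ of the functional \eqref{J} is of class $C^1$ and, since $q<2$, it has bounded sublevel sets. By compactness of the embedding into $L^q(\Omega)$, it attains its minimum and satisfies the Palais-Smale condition. In particular, its critical values form a closed set.

\begin{lm}
\label{lm:dictionary}
The increasing homeomorphism
\[
\mathfrak{c}:(0,+\infty)\to(-\infty,0),\qquad\mathfrak{c}(\lambda)=-\frac{2-q}{q}\,\lambda^{-\frac{q}{2-q}},
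\]
maps $\Spec(\Omega;q)$ onto the set of negative critical values of $J$ on $W^{1,2}_0(\Omega)$. Moreover, $\min J=\mathfrak{c}(\lambda_1(\Omega;q))$.
\end{lm}
\begin{proof}
A critical point $u\not=0$ solves $-\Delta u=|u|^{q-2}\,u$, so it is an eigenfunction with eigenvalue $\lambda=\|u\|_{L^q(\Omega)}^{q-2}$. Testing the equation with $u$, we find
\[
J(u)=-\frac{2-q}{q}\,\|u\|_{L^q(\Omega)}^q=\mathfrak{c}(\lambda).
\]
Conversely, an eigenfunction can be multiplied by a constant so that $\lambda\,\|u\|_{L^q(\Omega)}^{2-q}=1$, and then it is a critical point. The last assertion follows because $\min J<0$; see also \cite[Proposition 2.1]{Br}.
\end{proof}

We will work with the {\it strict} sublevel sets
\[
X^t=\{u\in X\, :\, J(u)<t\},\qquad t\in\mathbb{R},
\]
and with singular homology $H_*$ with coefficients in $\mathbb{Z}_2$. We say that $c\in\mathbb{R}$ is an {\it essential value} on $X$ if every neighborhood of $c$ contains two numbers $a<b$ such that $H_*(X^b,X^a)\not=0$. The set of essential values is denoted by $\Ess(X)$. We also say that a class $z\in H_d(X^b,X^a)$ is {\it persistent} if, for some $\delta>0$, its image in $H_d(X^{b+\delta},X^{a+\delta})$ is not zero. These are variants of notions from \cite{DL,CEH}.

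\begin{lm}
\label{lm:essential}
Let $X\subset W^{1,2}_0(\Omega)$ be a closed subspace and let $I$ be a bounded open interval.
\begin{enumerate}
\item[(a)] If $I\cap\Ess(X)=\emptyset$, then $H_*(X^b,X^a)=0$ whenever $\inf I<a\le b\le\sup I$.
\item[(b)] If $I\cap\Ess(X)\not=\emptyset$, then there are $a<b$ in $I$ such that $H_*(X^b,X^a)$ contains a persistent class.
\item[(c)] The number $\min_X J$ is an essential value, and every essential value is a critical value of the restriction of $J$ to $X$.
\end{enumerate}
\end{lm}
\begin{proof}
(a) If $b<\sup I$, by compactness we can split $[a,b]$ into finitely many intervals, each of which gives a pair with trivial homology. We conclude by the exact sequence of a triple. The case $b=\sup I$ follows, since a singular chain in $X^b$ has compact support and thus lies in $X^t$ for some $t<b$.
\vskip.2cm\noindent
(b) Take $a<b$ in $I$ and a nonzero class in $H_d(X^b,X^a)$. Again by compactness of supports, this class comes from $H_d(X^{b-\delta},X^{a-\delta})$ for all small $\delta>0$. Any such preimage is persistent.
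\vskip.2cm\noindent
(c) If $a\le\min_X J<b$, then $X^a=\emptyset$ and $X^b\not=\emptyset$. This gives the first assertion. Now suppose that $c$ is not critical. Then some interval $[c-\varepsilon,c+\varepsilon]$ contains no critical values. By the deformation lemma (see \cite[Chapter I]{Ch}), there is a deformation which does not increase $J$ and brings $\{J\le c+\varepsilon\}$ into $\{J\le c-\varepsilon\}$. For $c-\varepsilon<a<b<c+\varepsilon$ it deforms the pair $(X^b,X^a)$ into $X^a$. Hence $H_*(X^b,X^a)=0$.
\end{proof}

\section{A topological principle}
\label{sec:3}

By an {\it involution} of a closed subspace $X\subset W^{1,2}_0(\Omega)$ we mean a linear map $\tau:X\to X$ with $\tau^2=\mathrm{Id}$, which preserves both the Dirichlet integral and the $L^q$ norm. Its {\it fixed space} is $F=\{u\in X:\tau u=u\}$.
\par
For a $\tau-$invariant set $A$, let $A_\tau$ be the quotient of $A\times\mathbb{S}^\infty$ by the relation $(u,\omega)\sim(\tau u,-\omega)$. The {\it equivariant homology} of an invariant pair is $H^\tau_*(A,B)=H_*(A_\tau,B_\tau)$. We need three classical facts, for which we refer to \cite[Chapter VII]{Bre} and \cite[Chapter VII]{Bro}.
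\begin{itemize}
\item[(H1)] If $H_*(A,B)=0$, then $H_*^\tau(A,B)=0$. Indeed, in this case the exact sequence of the double covering $A\times\mathbb{S}^\infty\to A_\tau$ gives $H_j^\tau(A,B)\simeq H^\tau_{j-1}(A,B)$ for every $j$.
\vskip.2cm
\item[(H2)] If $A\subset F$, then $A_\tau=A\times\mathbb{RP}^\infty$. By the K\"unneth formula, for every nonzero $z\in H_d(A,B)$ and every $n$, the class $z\times[\mathbb{RP}^n]\in H^\tau_{d+n}(A,B)$ is not zero.
\vskip.2cm
\item[(H3)] ({\it Localization}) Let $E\subset X$ be a finite dimensional invariant subspace and let $B\subset A$ be invariant open subsets of $E$. Then the inclusion induces an isomorphism
\[
H^\tau_j(A\cap F,B\cap F)\simeq H^\tau_j(A,B),\qquad\mbox{ for every } j>\dim E+1.
\]
Indeed, the action is free outside $F$, so $H^\tau_j(A,A\cap F)\simeq H_j(A/\tau,A\cap F)=0$ for $j>\dim E$. The same holds for $B$, and one concludes by the five lemma.
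\end{itemize}
Property (H3) fails in infinite dimension. However, the part of it that we need remains true for persistent classes.

\begin{lm}
\label{lm:smith}
Let $\tau$ be an involution of $X$ with fixed space $F$, and let $z\in H_d(F^b,F^a)$ be persistent. Then, for all $n$ large enough, the image of $z\times[\mathbb{RP}^n]$ in $H^\tau_{d+n}(X^b,X^a)$ is not zero.
\end{lm}
\begin{proof}
Let $\delta>0$ be as in the definition of persistence. Take an increasing sequence of finite dimensional invariant subspaces $E_i$ with dense union in $X$. The orthogonal projections $P_i$ onto $E_i$ commute with $\tau$. Every bounded sequence $v_i\in X$ with $v_i\perp E_i$ converges weakly to $0$, hence strongly in $L^q(\Omega)$. Since $X^b$ is bounded, this shows that
\[
\lim_{i\to\infty}\,\sup_{u\in X^b}\|u-P_i u\|_{L^q(\Omega)}=0.
\]
Moreover, for $0\le t\le 1$ the Dirichlet integral of $P_iu+t\,(u-P_iu)$ does not exceed that of $u$. We can therefore fix $E=E_i$ and $P=P_i$ so that
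\begin{equation}
\label{galerkin}
J\big(Pu+t\,(u-Pu)\big)\le J(u)+\delta,\qquad\mbox{ for every } u\in X^b,\ t\in[0,1].
\end{equation}
Set $G=E\cap F$. We obtain a commutative diagram of equivariant maps, in which the vertical arrows are inclusions:
\[
\begin{array}{ccc}
(F^b,F^a)&\stackrel{P}{\longrightarrow}&(G^{b+\delta},G^{a+\delta})\\
\downarrow&&\downarrow\\
(X^b,X^a)&\stackrel{P}{\longrightarrow}&(E^{b+\delta},E^{a+\delta}).
\end{array}
\]
By \eqref{galerkin}, the map $P:(F^b,F^a)\to(F^{b+\delta},F^{a+\delta})$ is homotopic to the inclusion. By persistence, it follows that $P_*z\not=0$ in $H_d(G^{b+\delta},G^{a+\delta})$. By (H2) and (H3), for $n>\dim E+1$ the class $P_*z\times[\mathbb{RP}^n]$ has nonzero image in $H^\tau_{d+n}(E^{b+\delta},E^{a+\delta})$. The conclusion follows from the diagram.
\end{proof}

We say that an involution $\tau$ of $X$, with fixed space $F$, is {\it infinitely unstable} if for every $n\ge 1$ there are $\eta_n>0$ and a continuous map
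\[
[0,1]\times F\times\mathbb{S}^n\ni(t,u,\omega)\mapsto h_t(u,\omega)\in X,
\]
such that for all $(t,u,\omega)$
\begin{equation}
\label{unstable}
\begin{aligned}
h_0(u,\omega)&=u,&\qquad h_t(u,-\omega)&=\tau\,h_t(u,\omega),\\
J(h_t(u,\omega))&\le J(u),&\qquad J(h_1(u,\omega))&\le J(u)-\eta_n.
\end{aligned}
\end{equation}

\begin{prop}[Accumulation principle]
\label{prop:principle}
Let $\tau$ be an involution of $X$ with fixed space $F$. Then:
\begin{enumerate}
\item[(i)] $\Ess(F)\subset\Ess(X)$;
\item[(ii)] if $\tau$ is infinitely unstable, then $\min_F J$ is the limit of a strictly increasing sequence in $\Ess(X)$;
\item[(iii)] if $\tau$ is infinitely unstable, then $\Ess(F)\subset\Ess(X)'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $c\in\Ess(F)$. By Lemma \ref{lm:essential} (b) and Lemma \ref{lm:smith}, there are $a<b$ arbitrarily close to $c$ with $H_*^\tau(X^b,X^a)\not=0$. Then (H1) gives $H_*(X^b,X^a)\not=0$, which proves (i). From now on $\tau$ is infinitely unstable.
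\vskip.2cm\noindent
{\bf A claim.} {\it Let $a\le c<b$ and let $z\in H_d(F^b,F^a)$ be a persistent class which comes from $H_d(F^{c+\eta},F^a)$ for every $0<\eta\le b-c$. Then $H_*(X^c,X^a)\not=0$.}
\par
By Lemma \ref{lm:smith}, we can fix $n$ such that the image $\xi$ of $z\times[\mathbb{RP}^n]$ in $H^\tau_{d+n}(X^b,X^a)$ is not zero. Let $h_t$ and $\eta_n$ be as in \eqref{unstable}. We set $\eta=\min\{\eta_n,b-c\}$ and we choose a preimage $\widetilde z\in H_d(F^{c+\eta},F^a)$ of $z$. By \eqref{unstable}, the formula
\[
\Phi_t(u,[\omega])=\big[h_t(u,\omega),\omega\big],
\]
defines a homotopy of maps of pairs
\[
\Phi_t:\big(F^{c+\eta}\times\mathbb{RP}^n,F^a\times\mathbb{RP}^n\big)\to\big((X^b)_\tau,(X^a)_\tau\big).
\]
Since $\Phi_0$ is the inclusion, we have
\[
\xi=(\Phi_0)_*\big(\widetilde z\times[\mathbb{RP}^n]\big)=(\Phi_1)_*\big(\widetilde z\times[\mathbb{RP}^n]\big).
\]
The map $\Phi_1$ takes values in $(X^c)_\tau$, so $\xi$ comes from $H^\tau_{d+n}(X^c,X^a)$. Hence this group is not trivial, and the claim follows from (H1).
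\vskip.2cm\noindent
{\bf Proof of (ii).} Let $u_*$ minimize $J$ on $F$ and set $c=J(u_*)$. Take any $a<c$ and $b=c+1$. Since $F^c=\emptyset$, the class of the point $u_*$ in $H_0(F^b,F^a)$ is persistent, with $\delta=c-a$. It clearly comes from $H_0(F^{c+\eta},F^a)$ for every $0<\eta\le 1$. The claim gives $H_*(X^c,X^a)\not=0$ for every $a<c$. By Lemma \ref{lm:essential} (a), every interval $(c-\varepsilon,c)$ meets $\Ess(X)$.
\vskip.2cm\noindent
{\bf Proof of (iii).} Let $c\in\Ess(F)$ and suppose that a bounded open interval $I\ni c$ satisfies $I\cap\Ess(X)\subset\{c\}$. By (i), we also have $I\cap\Ess(F)\subset\{c\}$. Lemma \ref{lm:essential} (b) provides $a<b$ in $I$ and a persistent class $z\in H_d(F^b,F^a)$.
\par
We apply Lemma \ref{lm:essential} (a) to the space $F$, on the two components of $I\setminus\{c\}$. This shows first that $a\le c<b$, and then that $H_*(F^b,F^{c+\eta})=0$ for $0<\eta\le b-c$. By the exact sequence of a triple, $z$ satisfies the assumption of the claim. Thus $H_*(X^c,X^a)\not=0$. This contradicts Lemma \ref{lm:essential} (a), applied to $X$ and to the interval $I\cap(-\infty,c)$.
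\end{proof}

\section{An instability along the axis}
\label{sec:4}

Let $\Omega$ be $k-$symmetric. We denote by $R_\beta$ the rotation $\theta\mapsto\theta+\beta$, and we introduce the spaces
\[
\begin{split}
X_k&=\Big\{u\in W^{1,2}_0(\Omega)\, :\, u\circ R_{2\pi/k}=u\Big\},\\
F_k&=\Big\{u\in W^{1,2}_0(\Omega)\, :\, u\mbox{ is odd under each reflection in \eqref{reflections}}\Big\}.
\end{split}
\]
Restriction to $\Omega_k$ identifies $F_k$ with $W^{1,2}_0(\Omega_k)$. Indeed, by antisymmetrization $F_k\cap C^\infty_0(\Omega)$ is dense in $F_k$, and its elements vanish on $\partial\Omega_k$. Conversely, each element of $W^{1,2}_0(\Omega_k)$ can be extended by odd reflections. The value of $J$ on $\Omega$ is $2\,k$ times its value on $\Omega_k$, so Lemma \ref{lm:dictionary} gives
\begin{equation}
\label{level}
\min_{F_k}J=2\,k\,\mathfrak{c}\big(\lambda_1(\Omega_k;q)\big)=\mathfrak{c}\big(\Lambda_k(\Omega;q)\big).
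\end{equation}
The homotopy in \eqref{unstable} has to act on the whole fixed space, and not only on solutions. The next result allows us to bring every function below a given supersolution, without increasing $J$.

\begin{lm}[Truncation]
\label{lm:truncation}
Let $D\subset\mathbb{R}^N$ be a bounded open set and let $W\in C^2(D)\cap W^{1,\infty}(D)$ satisfy
\begin{equation}
\label{super}
W>0\qquad\mbox{ and }\qquad-\Delta W\ge W^{q-1},\qquad\mbox{ in } D.
\end{equation}
We set $T_0u=u$ and
\[
T_tu=\max\left\{-\frac{W}{t},\,\min\left\{u,\frac{W}{t}\right\}\right\},\qquad\mbox{ for } 0<t\le 1.
\]
Then $(t,u)\mapsto T_tu$ is continuous from $[0,1]\times W^{1,2}_0(D)$ to $W^{1,2}_0(D)$, and $J(T_tu)\le J(u)$.
\end{lm}
\begin{proof}
The lattice operations are continuous in $W^{1,2}(D)$, and $T_t$ does not enlarge supports. Hence $T_t$ takes values in $W^{1,2}_0(D)$ and we have continuity for $t>0$.
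\vskip.2cm\noindent
{\bf The inequality.} By density, we can take $u\in C^\infty_0(D)$ and $t>0$. We set $v=|u|$ and $V=W/t$. Since $t\le 1$ and $q<2$, the function $V$ still satisfies \eqref{super}. We test this inequality with the compactly supported Lipschitz function $\varphi=(v^q-V^q)_+/V^{q-1}$, and get
\begin{equation}
\label{tested}
\int_{\{v>V\}}(v^q-V^q)\,dx\le\int_{\{v>V\}}\langle\nabla V,\nabla\varphi\rangle\,dx.
\end{equation}
On $\{v>V\}$ we put $\rho=v/V$. Then
\[
\begin{split}
\langle\nabla V,\nabla\varphi\rangle&=q\,\rho^{q-1}\,\langle\nabla v,\nabla V\rangle-\big((q-1)\,\rho^q+1\big)\,|\nabla V|^2\\
&\le\frac{q}{2}\,|\nabla v|^2+\left(\frac{q}{2}\,\rho^{2\,q-2}-(q-1)\,\rho^q-1\right)|\nabla V|^2\le\frac{q}{2}\,\big(|\nabla v|^2-|\nabla V|^2\big).
\end{split}
\]
In the last step we used $s^\vartheta\le\vartheta\,s+1-\vartheta$, with $s=\rho^q$ and $\vartheta=2\,(q-1)/q\in(0,1)$. Inserting this in \eqref{tested}, we obtain $J(\min\{v,V\})\le J(v)$. This is the desired inequality, because $|T_tu|=\min\{v,V\}$.
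\vskip.2cm\noindent
{\bf Continuity at $t=0$.} Let $t_i\to0$ and let $u_i\to u$ in $W^{1,2}_0(D)$. We have $|T_{t_i}u_i-T_{t_i}u|\le|u_i-u|$, while $T_{t_i}u\to u$ in $L^2(D)$ by dominated convergence. Thus $T_{t_i}u_i\to u$ in $L^2(D)$ and in $L^q(D)$. The inequality $J(T_{t_i}u_i)\le J(u_i)$ now gives
\[
\limsup_{i\to\infty}\int_D|\nabla T_{t_i}u_i|^2\,dx\le\int_D|\nabla u|^2\,dx.
\]
Hence the convergence is strong in $W^{1,2}_0(D)$.
\end{proof}

\begin{oss}
The pointwise estimate above expresses the convexity of $|\nabla v|^2$ in the variable $v^q$. It is the inequality on which the duality of \cite{Br} rests. Its use in comparison arguments is well known, see \cite{BO,BPZ}.
\end{oss}

\begin{lm}[A criterion for instability]
\label{lm:criterion}
Let $\Omega$ be $k-$symmetric and let $\tau$ be an involution of a closed subspace $X$, with fixed space $F_k$. Let $W$ be as in Lemma \ref{lm:truncation} with $D=\Omega_k$, extended to almost all of $\Omega$ by even reflections. Suppose that there are Lipschitz functions $\psi_0,\psi_1,\ldots\in X$, with pairwise disjoint compact supports, such that
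\begin{equation}
\label{negative}
\tau\psi_i=-\psi_i\qquad\mbox{ and }\qquad\int_\Omega|\nabla\psi_i|^2\,dx<(q-1)\,\int_\Omega W^{q-2}\,\psi_i^2\,dx.
\end{equation}
Then $\tau$ is infinitely unstable.
\end{lm}
\begin{proof}
For $s,\sigma\in\mathbb{R}$ with $\sigma\not=0$, Taylor's formula gives
\[
|s+\sigma|^q+|s-\sigma|^q-2\,|s|^q=q\,(q-1)\int_{-|\sigma|}^{|\sigma|}(|\sigma|-|t|)\,|s+t|^{q-2}\,dt\ge q\,(q-1)\,(|s|+|\sigma|)^{q-2}\,\sigma^2.
\]
Let $u\in F_k$ with $|u|\le W$, and let $\psi\in X$ with $\tau\psi=-\psi$. Since $\tau(u+\psi)=u-\psi$, we have $J(u+\psi)=J(u-\psi)$. Therefore
\begin{equation}
\label{second}
\begin{split}
J(u+\psi)-J(u)&=\frac{J(u+\psi)+J(u-\psi)-2\,J(u)}{2}\\
&\le\int_\Omega|\nabla\psi|^2\,dx-(q-1)\,\int_\Omega(W+|\psi|)^{q-2}\,\psi^2\,dx.
\end{split}
\end{equation}
Notice that $u$ is not required to be a critical point.
\par
Now fix $n$. By \eqref{negative} and monotone convergence, there are $\varepsilon,\mu>0$ such that
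\[
\int_\Omega|\nabla\psi_i|^2\,dx-(q-1)\,\int_\Omega(W+\varepsilon\,|\psi_i|)^{q-2}\,\psi_i^2\,dx\le-\mu,\qquad\mbox{ for } i=0,\dots,n.
\]
For $\omega=(\omega_0,\dots,\omega_n)\in\mathbb{S}^n$ we set $\Psi_\omega=\varepsilon\,\sum_{i=0}^n\omega_i\,\psi_i$. The supports are disjoint, so \eqref{second} yields
\[
J(u+t\,\Psi_\omega)\le J(u)-t^2\,\varepsilon^2\,\mu,\qquad\mbox{ for } t\in[0,1]\mbox{ and } u\in F_k\mbox{ with }|u|\le W.
\]
Finally, we let the maps $T_t$ of Lemma \ref{lm:truncation} act on $F_k\simeq W^{1,2}_0(\Omega_k)$, and we define
\[
h_t(u,\omega)=\left\{\begin{array}{ll}
T_{2t}\,u,&\mbox{ if } 0\le t\le 1/2,\\
T_1u+(2\,t-1)\,\Psi_\omega,&\mbox{ if } 1/2\le t\le 1.
\end{array}\right.
\]
Since $|T_1u|\le W$, this map satisfies \eqref{unstable} with $\eta_n=\varepsilon^2\,\mu$.
\end{proof}

The functions $\psi_i$ will come from the failure of Hardy's inequality in codimension $2$.

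\begin{lm}
\label{lm:hardy}
Suppose that $\Omega$ meets the axis and let $\beta>0$. There are functions $g_0,g_1,\ldots\in C^\infty_0(\Omega\cap\{r>0\})$, independent of $\theta$ and with pairwise disjoint supports, such that
\[
\int_\Omega|\nabla g_i|^2\,dx<\beta\,\int_\Omega\frac{g_i^2}{r^2}\,dx.
\]
\end{lm}
\begin{proof}
The set $\Omega$ contains a cylinder $\{r<r_0,\,|y-y_0|<r_0\}$. Take $\chi\in C^\infty_0(\{|y-y_0|<r_0\})$ with $\int\chi^2\,dy=1$; this factor is omitted if $N=2$. By stretching a bump function, we find $f\in C^\infty_0(\mathbb{R})$ with $\int f^2\,ds=1$ and $\int|f'|^2\,ds<\beta/2$. For $L$ large, the function $g=f(\log r+L)\,\chi(y)$ is supported in the cylinder and satisfies
\[
\int_\Omega\frac{g^2}{r^2}\,dx=2\,\pi,\qquad\int_\Omega|\nabla g|^2\,dx=2\,\pi\left(\int|f'|^2\,ds+e^{-2L}\int f^2\,e^{2s}\,ds\,\int|\nabla\chi|^2\,dy\right).
\]
It is then enough to take a sequence of large and widely separated values of $L$.
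\end{proof}

\begin{prop}
\label{prop:unstable}
Let $\Omega$ be a bounded open set which meets the axis, and let $k>\alpha$ be an integer.
\begin{enumerate}
\item[(a)] If $\Omega$ is $k-$symmetric, then $X_k$ has an infinitely unstable involution with fixed space $F_k$.
\item[(b)] If $\Omega$ is $2k-$symmetric, then $F_k$ has an infinitely unstable involution with fixed space $F_{2k}$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases we apply Lemma \ref{lm:criterion} with a function of the form $W=A\,r^\alpha\,\phi(\theta)$, where $A>0$. We have
\begin{equation}
\label{cone}
-\Delta W=A\,r^{\alpha-2}\,(-\phi''-\alpha^2\,\phi)\qquad\mbox{ and }\qquad W^{q-1}=A^{q-1}\,r^{\alpha-2}\,\phi^{q-1}.
\end{equation}
\vskip.2cm\noindent
{\bf Proof of (a).} We set $\tau u(r,\theta,y)=-u(r,-\theta,y)$. This is an involution of $X_k$. Its fixed space is $F_k$, because the reflections \eqref{reflections} are the compositions of $\theta\mapsto-\theta$ with the powers of $R_{2\pi/k}$. We fix $\alpha<\kappa<k$ and choose
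\[
\phi(\theta)=\cos\left(\kappa\left(\theta-\frac{\pi}{2\,k}\right)\right),\qquad\mbox{ for } 0\le\theta\le\frac{\pi}{k}.
\]
This function has a positive minimum and $-\phi''-\alpha^2\,\phi=(\kappa^2-\alpha^2)\,\phi$. By \eqref{cone}, if $A$ is large enough then $W$ satisfies \eqref{super} in $\Omega_k$. Moreover, $W^{q-2}\ge A^{q-2}/r^2$. Hence \eqref{negative} holds for the functions $\psi_i=g_i$ of Lemma \ref{lm:hardy}, with $\beta=(q-1)\,A^{q-2}$.
\vskip.2cm\noindent
{\bf Proof of (b).} We set $\ell=\pi/(2\,k)$ and $\tau u(r,\theta,y)=-u(r,2\,\ell-\theta,y)$. The reflection $\theta\mapsto2\,\ell-\theta$ permutes the mirrors of \eqref{reflections}, so $\tau$ is an involution of $F_k$. Together with $\theta\mapsto-\theta$, this reflection generates the dihedral group with $2\,k$ mirrors. Thus the fixed space of $\tau$ is $F_{2k}$.
\par
This time the test functions must vanish on the mirrors of \eqref{reflections}, so the constants matter. We choose
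\[
\phi(\theta)=\frac{4\,\theta\,(\ell-\theta)}{\ell^2},\quad\mbox{ for } 0<\theta<\ell,\qquad\mbox{ and }\qquad A^{q-2}=\frac{11}{2\,\ell^2}.
\]
We have $0<\phi\le 1$ and $\alpha^2<k^2=\pi^2/(4\,\ell^2)<5/(2\,\ell^2)$. Therefore
\[
-\phi''-\alpha^2\,\phi\ge\frac{8}{\ell^2}-\frac{5}{2\,\ell^2}=A^{q-2}\ge A^{q-2}\,\phi^{q-1}.
\]
By \eqref{cone}, the function $W$ satisfies \eqref{super} in $\Omega_{2k}$.
\par
Let $\zeta$ be the $4\,\ell-$periodic function with $\zeta(\theta)=\theta/\ell$ on $[-\ell,\ell]$ and $\zeta(2\,\ell-\theta)=\zeta(\theta)$. We set $\psi_i=\zeta(\theta)\,g_i$, with $g_i$ given by Lemma \ref{lm:hardy}. Then $\psi_i\in F_k$ and $\tau\psi_i=-\psi_i$. In the variable $s=1-\theta/\ell\in(0,1)$ we have $\zeta=1-s$ and $\phi\le4\,s$. This gives
\[
(q-1)\,A^{q-2}\int_0^\ell\phi^{q-2}\,\zeta^2\,d\theta\ge\frac{11}{2\,\ell}\,4^{q-2}\,(q-1)\int_0^1s^{q-2}\,(1-s)^2\,ds=\frac{11}{16\,\ell}\,\frac{4^q}{q\,(q+1)}\ge\frac{33}{32\,\ell}.
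\]
For the last step we used that, by convexity of $4^q$ and of $q\,(q+1)$,
\[
4^q\ge 4+5\,(q-1)\ge 6\,q-3\ge\frac{3}{2}\,q\,(q+1),\qquad\mbox{ for } 1\le q\le 2.
\]
On the other hand, $\int_0^\ell|\zeta'|^2\,d\theta=1/\ell$ and $\int_0^\ell\zeta^2\,d\theta=\ell/3$. The functions $\zeta^2$, $|\zeta'|^2$ and $W$ are even across each half-hyperplane $\{\theta=j\,\ell\}$, so angular averages can be computed on $(0,\ell)$. Since $|\nabla\psi_i|^2=\zeta^2\,|\nabla g_i|^2+|\zeta'|^2\,g_i^2/r^2$, we get
\[
\int_\Omega|\nabla\psi_i|^2\,dx-(q-1)\int_\Omega W^{q-2}\,\psi_i^2\,dx\le\frac{1}{3}\int_\Omega|\nabla g_i|^2\,dx-\frac{1}{32\,\ell^2}\int_\Omega\frac{g_i^2}{r^2}\,dx.
\]
The right-hand side is negative if we take $\beta=3/(32\,\ell^2)$. We conclude by Lemma \ref{lm:criterion}, with $2\,k$ in place of $k$.
\end{proof}

\section{Proof of the main results}
\label{sec:5}

The isometry $u\mapsto u\circ R_{2\pi/k}$ preserves $J$, so the gradient of $J$ at a point of $X_k$ belongs to $X_k$. Critical points of the restriction of $J$ to $X_k$ are therefore critical on the whole space. By Lemma \ref{lm:dictionary} and Lemma \ref{lm:essential} (c), we get
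\begin{equation}
\label{inclusion}
\Ess(X_k)\cap(-\infty,0)\subset\mathfrak{c}\big(\Spec(\Omega;q)\big).
\end{equation}

\subsection{Proof of Theorem \ref{teo:dihedral}}
By Proposition \ref{prop:unstable} (a) and Proposition \ref{prop:principle} (ii), a strictly increasing sequence in $\Ess(X_k)$ converges to $\min_{F_k}J$. By \eqref{level} and \eqref{inclusion}, its image under $\mathfrak{c}^{-1}$ is a strictly increasing sequence of $q-$eigenvalues converging to $\Lambda_k(\Omega;q)$. The limit is a $q-$eigenvalue too, since the critical values form a closed set. Finally, only finitely many terms of the sequence can belong to $\Spec_{LS}(\Omega;q)$, because $\lambda_j^{LS}(\Omega;q)$ diverges.\qed

\subsection{Proof of Theorem \ref{teo:ball}}
The set $\Omega$ is $j-$symmetric for every $j$. Proposition \ref{prop:unstable} and Proposition \ref{prop:principle} (iii) give
\[
\Ess(F_k)\subset\Ess(X_k)'\qquad\mbox{ and }\qquad\Ess(F_{2j})\subset\Ess(F_j)',\quad\mbox{ for every } j\ge k.
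\]
The operation $S\mapsto S'$ preserves inclusions. By \eqref{level} and Lemma \ref{lm:essential} (c), we thus obtain
\[
\mathfrak{c}\big(\Lambda_{2^mk}(\Omega;q)\big)\in\Ess(F_{2^mk})\subset\Ess(F_k)^{(m)}\subset\Ess(X_k)^{(m+1)}.
\]
Since $\mathfrak{c}$ is a homeomorphism onto $(-\infty,0)$, the conclusion follows from \eqref{inclusion}.\qed

\subsection{Proof of Theorem \ref{teo:near}}
We fix a power of two $k>\alpha$ and set $\Lambda=\Lambda_k(B_1;q)$.
\vskip.2cm\noindent
{\bf Essential values on the whole space.} We first work on $B_1$, and we write $X=X_1=W^{1,2}_0(B_1)$. For every $j$, the map $u\mapsto u\circ R_{\pi/j}$ is an involution of $X_j$ with fixed space $X_{2j}$. Hence Proposition \ref{prop:principle} (i) gives
\[
\Ess(X_k)\subset\Ess(X_{k/2})\subset\dots\subset\Ess(X).
\]
By the proof of Theorem \ref{teo:dihedral}, the set $\Ess(X)$ has infinitely many elements below $\mathfrak{c}(\Lambda)$.
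\vskip.2cm\noindent
{\bf Stability.} Let $I$ be a bounded open interval which meets $\Ess(X)$. We show that, if $\varepsilon$ is small enough and $B_1\subset\Omega\subset B_{1+\varepsilon}$, then $I$ contains a critical value of $J$ on $Y=W^{1,2}_0(\Omega)$.
\par
By Lemma \ref{lm:essential} (b), there are $a<b$ in $I$ and $\delta>0$ such that the inclusion $(X^b,X^a)\to(X^{b+\delta},X^{a+\delta})$ is not zero in homology. We extend all functions by zero and consider the dilations
\[
S_\rho u(x)=\rho^{-\alpha}\,u(\rho\,x),\qquad\mbox{ which satisfy }\qquad J(S_\rho u)=\rho^{-N-q\,\alpha}\,J(u).
\]
We choose $\varepsilon$ so small that $\rho^{-N-q\,\alpha}\,t\le t+\delta$, for $t\in\{a,b\}$ and $1\le\rho\le1+\varepsilon$. We have $X\subset Y$ and $S_{1+\varepsilon}(Y)\subset X$, so we can form the composition
\[
(X^b,X^a)\hookrightarrow(Y^b,Y^a)\stackrel{S_{1+\varepsilon}}{\longrightarrow}(X^{b+\delta},X^{a+\delta}).
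\]
The maps $S_\rho$ with $1\le\rho\le1+\varepsilon$ give a homotopy between this composition and the inclusion. Hence $H_*(Y^b,Y^a)\not=0$. By Lemma \ref{lm:essential} (a) and (c), the interval $I$ contains a critical value of $J$ on $Y$.
\vskip.2cm\noindent
{\bf Conclusion.} Let $M$ be the number of indices $j$ such that $\lambda_j^{LS}(B_2;q)<\Lambda$. If $\Omega\subset B_2$, then $\lambda^{LS}_j(\Omega;q)\ge\lambda_j^{LS}(B_2;q)$ by definition. Thus $\Spec_{LS}(\Omega;q)$ has at most $M$ elements in $(0,\Lambda)$.
\par
By the first step, there are $m+M$ disjoint bounded open intervals in $(-\infty,\mathfrak{c}(\Lambda))$, each of which meets $\Ess(X)$. We take $0<\varepsilon<1$ so that the second step applies to all of them. By Lemma \ref{lm:dictionary}, the set $\Omega$ then has at least $m+M$ distinct $q-$eigenvalues in $(0,\Lambda)$. At least $m$ of these are not variational.\qed

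\section{Applications}
\label{sec:6}

\subsection{Polygons and cubes}
Our results also cover some elementary convex sets with few symmetries. The last example below shows that a single reflection is enough, in the presence of a sharp corner.

\begin{coro}
The $q-$spectrum is not discrete in each of the following cases:
\begin{enumerate}
\item[(a)] a cube in $\mathbb{R}^N$ with $N\ge 2$, for $1<q<3/2$;
\item[(b)] a regular polygon with $k\ge 3$ sides, for $1<q<2-2/k$;
\item[(c)] an isosceles triangle with apex angle $\pi/k$, where $k\ge 3$ is an integer, for $1<q<2-2/k$.
\end{enumerate}
\end{coro}
\begin{proof}
The condition $q<2-2/k$ is equivalent to $k>\alpha$. Hence (a) and (b) follow from Theorem \ref{teo:dihedral}, with $k=4$ for the cube. For (c), let $\Omega$ be a regular polygon with $2\,k$ sides, whose vertices lie on the rays $\{\theta=j\,\pi/k\}$. The triangle is similar to $\Omega_k$, and $W^{1,2}_0(\Omega_k)\simeq F_k$. By Proposition \ref{prop:unstable} (b) and Proposition \ref{prop:principle} (ii), the critical values of $J$ on $F_k$ accumulate at $\min_{F_{2k}}J<0$. We conclude by Lemma \ref{lm:dictionary}, applied to $\Omega_k$.
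\end{proof}

\subsection{\L ojasiewicz--type inequalities}
Gradient inequalities of \L ojasiewicz-Simon type are a standard tool for proving that a gradient flow converges to a single equilibrium. For the functional $J$ they are not available in general, even on a ball.

\begin{coro}
Let $N\ge 2$ and $1<q<2$. There is a solution $u\in W^{1,2}_0(B_1)\setminus\{0\}$ of $-\Delta u=|u|^{q-2}\,u$ such that, for every $C,\vartheta>0$, the inequality
\[
|J(v)-J(u)|^\vartheta\le C\,\|\nabla J(v)\|_{W^{1,2}_0(B_1)},
\]
fails for some $v$ in every neighborhood of $u$.
\end{coro}
\begin{proof}
By Theorem \ref{teo:dihedral} and Lemma \ref{lm:dictionary}, there are critical points $u_j$ whose levels increase strictly to a negative number. By the Palais-Smale condition, a subsequence converges to a critical point $u\not=0$. For $v=u_j$ the right-hand side vanishes, while the left-hand side does not.
\end{proof}

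\begin{thebibliography}{99}

\bibitem{AW} J. Andersson, G. S. Weiss, Cross-shaped and degenerate singularities in an unstable elliptic free boundary problem, J. Differential Equations, {\bf 228} (2006), 633--640.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, Uniqueness of positive solutions of the planar Lane-Emden equation on bounded convex domains, preprint (2026), arXiv:2612.01713.

\bibitem{BR} P. A. Binding, B. P. Rynne, Variational and non-variational eigenvalues of the $p-$Laplacian, J. Differential Equations, {\bf 244} (2008), 24--39.

\bibitem{Bo} V. Bobkov, Non-Ljusternik-Schnirelman eigenvalues of the pure $p-$Laplacian exist, preprint (2026).

\bibitem{Br} L. Brasco, Convex duality for principal frequencies, Math. Eng., {\bf 4} (2022).

\bibitem{BDF} L. Brasco, G. De Philippis, G. Franzina, Positive solutions to the sublinear Lane-Emden equation are isolated, Comm. Partial Differential Equations, {\bf 46} (2021), 1940--1972.

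\bibitem{BF1} L. Brasco, G. Franzina, A pathological example in nonlinear spectral theory, Adv. Nonlinear Anal., {\bf 8} (2019), 707--714.

\bibitem{BF2} L. Brasco, G. Franzina, An overview on constrained critical points of Dirichlet integrals, Rend. Semin. Mat. Univ. Politec. Torino, {\bf 78} (2020), 7--50.

\bibitem{BPZ} L. Brasco, F. Prinari, A. C. Zagati, A comparison principle for the Lane-Emden equation and applications to geometric estimates, Nonlinear Anal., {\bf 220} (2022), 112847.

\bibitem{Bre} G. E. Bredon, {\it Introduction to compact transformation groups}, Academic Press, New York, 1972.

\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal., {\bf 10} (1986), 55--64.

\bibitem{Bro} K. S. Brown, {\it Cohomology of groups}, Graduate Texts in Mathematics, {\bf 87}, Springer, New York, 1982.

\bibitem{Ch} K.-C. Chang, {\it Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, Boston, 1993.

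\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, Uniqueness of positive solutions of the Lane-Emden equation in smooth convex planar domains, preprint (2026), arXiv:2611.39692.

\bibitem{Cl} D. C. Clark, A variant of the Lusternik-Schnirelman theory, Indiana Univ. Math. J., {\bf 22} (1972), 65--74.

\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner, J. Harer, Stability of persistence diagrams, Discrete Comput. Geom., {\bf 37} (2007), 103--120.

\bibitem{CW} K. Corlette, R. M. Wald, Morse theory and infinite families of harmonic maps between spheres, Comm. Math. Phys., {\bf 215} (2001), 591--608.

\bibitem{DL} M. Degiovanni, S. Lancelotti, Perturbations of even nonsmooth functionals, Differential Integral Equations, {\bf 8} (1995), 981--992.

\bibitem{FL} G. Franzina, P. D. Lamberti, Existence and uniqueness for a $p-$Laplacian nonlinear eigenvalue problem, Electron. J. Differential Equations, (2010), No. 26.

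\bibitem{MW} R. Monneau, G. S. Weiss, An unstable elliptic free boundary problem arising in solid combustion, Duke Math. J., {\bf 136} (2007), 321--341.

\bibitem{Ot} M. \^Otani, On certain second order ordinary differential equations associated with Sobolev-Poincar\'e-type inequalities, Nonlinear Anal., {\bf 8} (1984), 1255--1270.

\bibitem{PP} G. Pisante, F. Prinari, Sharp Makai-type inequalities for the best Poincar\'e-Sobolev constants, preprint (2026), arXiv:2604.11973.

\bibitem{ST} N. Soave, S. Terracini, The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem, Adv. Math., {\bf 334} (2018), 243--299.

\bibitem{SW} N. Soave, T. Weth, The unique continuation property of sublinear equations, SIAM J. Math. Anal., {\bf 50} (2018), 3919--3938.

\end{thebibliography}

\end{document}
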